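\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
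\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\whf}{w^{\mathrm{hf}}}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title[Unitarity of coherent state transforms]{Sharp unitarity estimates for coherent state transforms and $G\times K$-invariant polarizations of cotangent bundles of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected Lie group and $K$ a closed connected subgroup. The flows, in complex times $\tau$ and $\sigma$, of a $G\times G$-invariant and a $G\times K$-invariant quadratic Hamiltonian on $T^*G$ define polarizations, and coherent state transforms $U_{\tau,\sigma}$ from $L^2(G)$ to their half-form corrected quantizations. For a maximal torus $K=T$, Mour\~ao, Nunes and Pereira proved that $U_{0,\sigma}$ is unitary and suggested that $U_{\tau,\sigma}$ should be unitary as well. We prove, for every $K$, that $U_{\tau,\sigma}$ is invertible with $e^{-C\epsilon}\le U_{\tau,\sigma}^*U_{\tau,\sigma}\le e^{C\epsilon}$, where $\epsilon=\min(\im\tau,\im\sigma)$. Their theorem is the case $K=T$, $\tau=0$. For $\epsilon>0$ we show that $U_{\tau,\sigma}$ is a multiple of a unitary operator if and only if $K$ is normal, and that otherwise the defect has exact order $\epsilon$ as $\epsilon\to0$. In particular, the suggested unitarity fails for every non-abelian $G$ and all times in the upper half-plane.
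\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hilbert space that geometric quantization attaches to a symplectic manifold is built from a polarization. When two polarizations are joined by a Hamiltonian flow in complex time, there is a natural map between their Hilbert spaces, called a generalized coherent state transform (CST) or KSH map. One would like to know when this map is unitary and, when it is not, by how much it fails.

For the cotangent bundle of a compact connected Lie group $G$ and the flow of the bi-invariant kinetic energy $h$, the map is Hall's transform and is unitary \cite{Ha1,Ha2,FMMN}. The reason is that the half-form correction reproduces a heat kernel measure on $G_\C$ exactly. Other $G\times G$-invariant Hamiltonians are treated in \cite{KMN1,KMN2}, where unitarity is obtained asymptotically. Lempert and Sz\H{o}ke \cite{LS} study the related question of flatness of the field of quantum Hilbert spaces. Among compact irreducible simply connected symmetric spaces, only group manifolds give a projectively flat field \cite{Sz2}.

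Mour\~ao, Nunes and Pereira \cite{MNP} added a second Hamiltonian $f$, quadratic in the moment map of a maximal torus $T$. The flows of $h$ and $f$ in times $\tau$ and $\sigma$ lead to $G\times T$-equivariant transforms $U_{\tau,\sigma}$. Their main theorem states that the partial CST $U_{0,\sigma}$, whose target is the quantization in a mixed polarization, is unitary. In the K\"ahler range they describe $U_{\tau,\sigma}$ as a linear isomorphism, without norm estimates, and at the end of their Section 5.2 they put forward its unitarity for quadratic $h$ as a reasonable expectation. Later work has dealt with limits at infinite imaginary time \cite{BHKMN,LW,MNPW} and with real time flows for non-compact symmetric spaces \cite{FHMN}. To our knowledge the question has remained open.

In this paper we answer it, and we allow any closed connected subgroup $K\subset G$ in place of $T$. Put $\epsilon=\min(\im\tau,\im\sigma)$. Theorem \ref{main1} states that $U_{\tau,\sigma}$ is bounded and invertible, with
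$$
e^{-C\epsilon}\le U_{\tau,\sigma}^*U_{\tau,\sigma}\le e^{C\epsilon},
$$
where $C$ depends only on $G$ and $h$. At $\sigma=0$ this reduces to Hall's theorem, which we use in the proof. At $\tau=0$ it gives the theorem of \cite{MNP} and extends it to non-abelian $K$. Theorem \ref{main2} states that $U_{\tau,\sigma}$ is unitary if $K$ is normal, while for all other $K$
$$
\log\bigl(\|U_{\tau,\sigma}\|\,\|U_{\tau,\sigma}^{-1}\|\bigr)\ge c\,\epsilon,
$$
with $c>0$ uniform as long as $\epsilon$ stays bounded. So, for $K=T$ and $G$ non-abelian, no multiple of $U_{\tau,\sigma}$ is unitary once both imaginary parts are positive. We also give an explicit weight whose insertion in the inner product makes $U_{\tau,\sigma}$ unitary.

The proofs rest on the observation that the half-form measure is the Laplace approximation to a convolution of two heat kernels. The idea of comparing half-form norms by Laplace's method along complexified orbits comes from the work of Hall and Kirwin \cite{HK,Ki} on reduction of compact K\"ahler manifolds in the semiclassical limit. Here the manifold is not compact and the times are arbitrary, so two further steps are needed. First, we control the approximation uniformly on $T^*G$, by writing the squared distance on $G\backslash G_\C$ as a superposition of Kempf--Ness functions. That the derivatives of such functions are cumulants is known from \cite{BFG}, and related third derivative bounds appear in \cite{HNW}. Second, we show that the first correction to the approximation does not vanish at large momentum. This comes down to the fact that $c^2-c+\frac16$ has no rational root.

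\begin{remark}
Both Hamiltonians are quadratic throughout. We make no claim that the factor $e^{C\epsilon}$ has the best possible growth when $\epsilon\to\infty$.
\end{remark}

\section{Geometry of $T^*G$ and $G_\C$}

\subsection{Preliminaries}

Let $n=\dim G$ and fix an $\Ad$-invariant inner product on $\g$. By left translation $T^*G=G\times\g$, with $\theta=\langle y,x^{-1}dx\rangle$ and $\omega=-d\theta$. In integrals, $dx$ is the Haar probability measure and $dy$ is Lebesgue measure.

Choose a maximal torus $T$ and positive roots $\Delta^+$, with half-sum $\rho$. Weights are elements of $\ttt$, with the sign convention that $e^{i\xi}$, $\xi\in\ttt$, acts on a vector of weight $\beta$ by $e^{\langle\beta,\xi\rangle}$. The irreducible representation $\pi_\lambda$ of highest weight $\lambda$, extended holomorphically to $G_\C$, has dimension $d_\lambda$, character $\chi_\lambda$ and unit highest weight vector $v_\lambda$. We write $Y^+$ for the dominant conjugate of $Y\in\g$, and set
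$$
\eta(Y)=\prod_{\alpha\in\Delta^+}\frac{\sinh\langle\alpha,Y^+\rangle}{\langle\alpha,Y^+\rangle}
=\det\Bigl(\frac{\sin\ad_Y}{\ad_Y}\Bigr)^{1/2},\qquad \Lambda(Y)=\ad_Y\cot\ad_Y .
$$
The operator $\Lambda(Y)$ is symmetric, fixes $Y$, and satisfies $1\le\Lambda(Y)\le1+\|\ad_Y\|$.

Every $g\in G_\C$ is uniquely $xe^{iY}$ with $x\in G$ and $Y=\ell(g)\in\g$. In these coordinates $dg=\eta(Y)^2dx\,dY$ is a bi-invariant Haar measure. Note that $\ell(g^{-1})$ is conjugate to $-\ell(g)$. For $Y,u\in\g$ put
$$
Y_u=\ell(e^{iY}e^{iu}),\qquad\text{so that}\qquad e^{2iY_u}=e^{iu}e^{2iY}e^{iu}.
$$

\begin{lemma}\label{hessian}
For $r\in\R$ we have $\partial_rY_{ru}=\Lambda(Y_{ru})u$. Hence
$$
\partial_r|Y_{ru}|^2=2\langle Y_{ru},u\rangle,\qquad
\partial_r^2|Y_{ru}|^2=2\langle u,\Lambda(Y_{ru})u\rangle\ge2|u|^2 .
$$
\end{lemma}

\begin{proof}
Let $X=Y_{ru}$. Differentiating $e^{2iX}=e^{iru}e^{2iY}e^{iru}$ and multiplying on the right by $e^{-2iX}$ gives $\frac{e^{2i\ad_X}-1}{\ad_X}\,\partial_rX=i(1+e^{2i\ad_X})u$. This is the first formula, and the others follow from $\Lambda(X)X=X$.
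\end{proof}

In particular $Y_u$ depends only on the Lie algebra. It can be computed separately on each simple ideal, and it equals $Y+u$ on the centre.

For $t>0$ consider the $G$-bi-invariant function
$$
w_{G,t}(g)=(\pi t)^{-n/2}\,e^{-|\ell(g)|^2/t}\,\eta(\ell(g))^{-1}.
$$
We will use two known facts, valid for every compact connected group and every invariant inner product. By Gangolli's formula \cite{Ga} (see also \cite{Ha2}), $e^{-t|\rho|^2}w_{G,t}$ is the heat kernel of $G\backslash G_\C$, so that
\begin{equation}\label{semigroup}
w_{G,t}*w_{G,t'}=w_{G,t+t'} .
\end{equation}
Hall's isometry theorem \cite{Ha1,Ha2}, written for one representation, reads
\begin{equation}\label{hall}
\int_{G_\C}\pi_\lambda(g)^*\pi_\lambda(g)\,w_{G,t}(g)\,dg=e^{t|\lambda+\rho|^2}\,\id .
\end{equation}

\subsection{$G\times K$-invariant quadratic Hamiltonians}

Let $K\subset G$ be a closed connected subgroup of dimension $m\ge1$, with $K_\C=Ke^{i\kk}\subset G_\C$, and let $P\colon\g\to\kk$ be the orthogonal projection. The analogues for $K$ of the objects above carry an index $K$. Let $F$ be a symmetric operator on $\g$ which commutes with $\Ad_K$, vanishes on $\kk^\perp$ and is positive definite on $\kk$. Its inverse and determinant are taken on $\kk$. By Schur's lemma, $F$ preserves the centre of $\kk$ and is a scalar on each simple ideal of $\kk$. Thus
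\begin{equation}\label{Fad}
\ad_{Fy}=F\,\ad_{Py}=\ad_{Py}\,F\quad\text{on }\kk .
\end{equation}
Our Hamiltonians are
$$
h(x,y)=\tfrac12|y|^2,\qquad f(x,y)=\tfrac12\langle y,Fy\rangle .
$$
Every $G\times G$-invariant positive definite quadratic Hamiltonian takes the form $h$ for a suitable inner product. Since $F$ will only occur multiplied by a time, we also assume $\|F\|\le1$.

The Hamiltonian vector fields are $X_h=(y,0)$ and $X_f=(Fy,[y,Fy])$, see \cite[Section 2.1]{MNP}. By \eqref{Fad}, $Py$ is constant along $X_f$. The two flows therefore commute, and their composition at real times $\tau,\sigma$ is
\begin{equation}\label{flow}
\phi_{\tau,\sigma}(x,y)=\bigl(xe^{\tau y}e^{\sigma Fy},\,e^{-\sigma\ad_{Fy}}y\bigr).
\end{equation}

\begin{definition}
For $\tau,\sigma\in\C$ let $A_{\tau,\sigma}\colon T^*G\to G_\C$ be given by $A_{\tau,\sigma}(x,y)=xe^{\tau y}e^{\sigma Fy}$. We always write
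$$
t=\im\tau,\qquad s=\im\sigma,\qquad\epsilon=\min(t,s),\qquad\kappa=2th+2sf .
$$
For $t,s>0$ and $Z\in\kk$ we put $|Z|_s^2=\langle Z,(sF)^{-1}Z\rangle$, and we define a positive operator on $\kk$ by
$$
B(y)=t^{-1}P\Lambda(ty)|_\kk+(sF)^{-1}\Lambda_K(sFy).
$$
\end{definition}

\begin{proposition}\label{diffeo}
For $t>0$ and $s\ge0$, the map $A_{\tau,\sigma}$ is a $G\times K$-equivariant diffeomorphism, and $A_{\tau,\sigma}^*dg=\cJ(y)\,dx\,dy$. Here $\cJ(y)=t^n\eta(ty)^2$ if $s=0$, while for $s>0$
\begin{equation}\label{jac}
\cJ(y)=t^n\det(sF)\,\eta(ty)^2\,\eta_K(sFy)^2\det B(y).
\end{equation}
\end{proposition}

\begin{proof}
Equivariance is clear. We have $A_{\tau,\sigma}=A_{it,is}\circ\phi_{\mathrm{Re}\,\tau,\mathrm{Re}\,\sigma}$, and the real flow preserves $dx\,dy$ and all $\Ad_K$-invariant functions of $y$. So we may take $\tau=it$, $\sigma=is$. The case $s=0$ is the polar decomposition. Let $s>0$.

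Fix $g\in G_\C$ and consider the proper function $k\mapsto t^{-1}|\ell(gk^{-1})|^2+|\ell(k)|_s^2$ on $K\backslash K_\C$. Given $Z\in\kk$, write $g=xe^{iY}e^{iZ}$. In the global chart $u\mapsto Ke^{-iu}e^{iZ}$, $u\in\kk$, the function is
\begin{equation}\label{energy}
t^{-1}|Y_u|^2+|(-Z)_u|_s^2 .
\end{equation}
Apply Lemma \ref{hessian} to $G$, and to $K$ with the norm $|\cdot|_s$. It shows that \eqref{energy} is strictly convex on every line through $0$, so that the minimum is the only critical point. It also shows that $u=0$ is critical exactly when $Z=sF(Y/t)$, that is, when $Y=ty$ and $Z=sFy$ for some $y$. Hence $g$ has exactly one preimage.

Now let $Y=ty$, $Z=sFy$ and $g=e^{iY}e^{iZ}$. The Jacobian is the determinant of the imaginary part of $(dg)g^{-1}$, regarded as a linear function of $dy$. This imaginary part is
\begin{multline*}
t\,\frac{\sin\ad_Y}{\ad_Y}+\Bigl(\cos\ad_Y\,\frac{\sin\ad_Z}{\ad_Z}+\sin\ad_Y\,\frac{\cos\ad_Z-1}{\ad_Z}\Bigr)sF\\
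=t\,\frac{\sin\ad_Y}{\ad_Y}\Bigl[1+\Bigl(t^{-1}\Lambda(Y)\frac{\sin\ad_Z}{\ad_Z}+\ad_y\frac{\cos\ad_Z-1}{\ad_Z}\Bigr)sF\Bigr].
\end{multline*}
The square bracket is the identity on $\kk^\perp$. By \eqref{Fad} its compression to $\kk$ is
$$
\cos\ad_Z+t^{-1}P\Lambda(Y)\frac{\sin\ad_Z}{\ad_Z}\,sF=B(y)\,sF\,\frac{\sin\ad_Z}{\ad_Z}.
$$
This gives \eqref{jac}. Since $\cJ>0$, the bijection is a diffeomorphism.
\end{proof}

\section{Polarizations from $G\times K$-invariant Hamiltonian flows}

\subsection{The K\"ahler polarizations $\cP_{\tau,\sigma}$}

Let $\Theta=A_{\tau,\sigma}^{-1}dA_{\tau,\sigma}$, and let $\Omega_{\tau,\sigma}$ be the wedge product of its components in an orthonormal basis of $\g$. Define $\cP_{\tau,\sigma}$ by $\overline{\cP_{\tau,\sigma}}=\ker\Theta\subset T(T^*G)\otimes\C$. For real times these are the pull-backs, by \eqref{flow}, of the volume form of $G$ and of the vertical polarization. As $\Theta$ is entire in $(\tau,\sigma)$, for $K=T$ we recover the objects of \cite{MNP}.

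\begin{proposition}\label{kahler}
For all $\tau,\sigma\in\C$, $\cP_{\tau,\sigma}$ is a $G\times K$-invariant polarization and
\begin{equation}\label{potential}
\theta+d(\tau h+\sigma f)=\langle e^{-\sigma\ad_{Fy}}y,\Theta\rangle ,
\end{equation}
the inner product being extended bilinearly. For $t>0$ and $s\ge0$ the polarization is K\"ahler, with complex structure pulled back from $G_\C$ and with potential $\kappa$.
\end{proposition}

\begin{proof}
Since $h$ and $f$ are quadratic, the Lie derivatives of $\theta$ along $X_h$ and $X_f$ are $dh$ and $df$. For real times, both sides of \eqref{potential} are therefore $\phi_{\tau,\sigma}^*\theta$, and the identity extends by analyticity. The form $\Theta$ is injective on the directions tangent to $G$, so its kernel has rank $n$. The Maurer--Cartan equation shows that the kernel is involutive and, together with \eqref{potential}, that $\omega$ vanishes on it.

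For $t>0$, $s\ge0$, the right side of \eqref{potential} has type $(1,0)$. Hence $\theta^{0,1}=-\bar\partial(\tau h+\sigma f)$ and $\omega=i\partial\bar\partial\kappa$. This form is nondegenerate, and it is semipositive on the zero section, where $\kappa$ attains its minimum. By connectedness it is positive everywhere.
\end{proof}

The half-form correction, obtained as in \cite{MNP} by comparing $\bar\Omega_{\tau,\sigma}\wedge\Omega_{\tau,\sigma}$ with the Liouville form, is
\begin{equation}\label{halfform}
\bigl|\sqrt{\Omega_{\tau,\sigma}}\bigr|^2=\cJ^{1/2}.
\end{equation}

\begin{remark}
For $K=T$, the determinant $\det(sF)\det B(y)$ also appears in \cite[Section 3.1]{MNP}, where it is printed with exponent $-\frac12$. The exponent should be $+\frac12$, as one sees for $G=T$, where the definition gives $\det(t+sF)^{1/2}$.
\end{remark}

\begin{remark}
For $t,s>0$, the metric with kinetic energy $th+sf$ makes $G$ a normal homogeneous space $(G\times K)/K$, and $\cP_{it,is}$ is its adapted complex structure. The global existence of that structure is due to Sz\H{o}ke \cite{Sz1}. We have given direct proofs because \eqref{jac} and \eqref{energy} are needed below.
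\end{remark}

\subsection{The mixed polarizations $\cP_{0,\sigma}$}

Let $\tau=0$ and $s>0$. Then $A_{0,\sigma}$ does not depend on the $\kk^\perp$-component of $y$, and these are the real directions of $\cP_{0,\sigma}$. The quotient $G\times\kk$ fibres over $G/K$. Each fibre $xK\times\kk\cong T^*K$ is K\"ahler, and is identified with $K_\C$ by $(xk,y)\mapsto ke^{\sigma Fy}$. This map has Jacobian $\det(sF)\eta_K(sFy)^2$.

Since $K_\C$ acts on $\kk^\perp\otimes\C$ with determinant one, $\Omega_{0,\sigma}$ is the product of the invariant volume form of $G/K$ and the invariant holomorphic volume form of the fibre. The half-form measure on $G\times\kk$ (see \cite[Section 10.3]{Wo}) is therefore
\begin{equation}\label{mixedmeasure}
\pi^{-m/2}\det(sF)^{1/2}\,\eta_K(sFy)\,dx\,dy .
\end{equation}
For $K=T$ this is the measure of \cite[Section 3.2]{MNP}.

\section{Quantum theory}

\subsection{The Hilbert spaces $\cH_{\tau,\sigma}$}

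From now on $(\tau,\sigma)$ lies either in the \emph{K\"ahler range} $t>0$, $s\ge0$, or in the \emph{mixed range} $\tau=0$, $s>0$. The prequantum bundle is trivial, with $\nabla=d+i\theta$. By \eqref{potential}, the polarized half-form corrected sections are
$$
[\varphi]=\varphi\,e^{i(\tau h+\sigma f)}\otimes\sqrt{\Omega_{\tau,\sigma}},
$$
where $\varphi$ is a smooth function annihilated by $\overline{\cP_{\tau,\sigma}}$. In the K\"ahler range we put
\begin{equation}\label{norm}
\|[\varphi]\|^2=\pi^{-n/2}\int_{G\times\g}|\varphi|^2e^{-\kappa}\cJ^{1/2}\,dx\,dy .
\end{equation}
The constant $\pi^{-n/2}$, omitted in \cite{MNP}, is the one that makes Hall's transform isometric. In the mixed range, $\|[\varphi]\|^2$ is the integral of $|\varphi|^2e^{-\kappa}$ against \eqref{mixedmeasure}. In both cases $\cH_{\tau,\sigma}$ is the completion of the space of polarized sections of finite norm. It carries a unitary action of $G\times K$.

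Let $\cA\subset L^2(G)$ be the span of the matrix elements of the $\pi_\lambda$. We identify its members with their holomorphic extensions, so that $G_\C$ acts on $\cA$ by right translations $R_g$.

\begin{lemma}\label{dense}
The sections of finite norm of the form $[\psi\circ A_{\tau,\sigma}]$, $\psi\in\cA$, are dense in $\cH_{\tau,\sigma}$.
\end{lemma}

\begin{proof}
The isotypic projections for the left $G$-action preserve smooth polarized sections of finite norm, so isotypic sections of this kind span a dense subspace. If $[\varphi]$ is one of them, then $\psi=\varphi(\cdot,0)$ lies in $\cA$. The polarized function $\varphi-\psi\circ A_{\tau,\sigma}$ vanishes on the zero section. It vanishes identically by the identity theorem, applied on $G_\C$ in the K\"ahler range and on each fibre $K_\C$ in the mixed range.
\end{proof}

Define commuting operators on $\cA$ by means of $R$. The operator $Q(h)$ multiplies the $G$-isotypic component of highest weight $\lambda$ by $h(\lambda+\rho)$. The operator $Q(f)$ multiplies the $K$-isotypic component of highest weight $\nu$ by $f(\nu+\rho_K)$. As $h$ and $f$ are even, for $K=T$ these are the operators used in \cite[Section 5.2]{MNP}.

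Write $w_G=w_{G,t}$ and, for $k\in K_\C$,
$$
w_K(k)=\pi^{-m/2}\det(sF)^{-1/2}\,e^{-|\ell(k)|_s^2}\,\eta_K(\ell(k))^{-1}.
$$
Apply \eqref{hall} to $G$, and to $K$ with the norm $|\cdot|_s$ at time $1$. For $\psi\in\cA$ we get
\begin{equation}\label{halltwo}
\int_{G_\C}\|R_g\psi\|^2w_G\,dg=\|e^{tQ(h)}\psi\|^2,\qquad
\int_{K_\C}\|R_k\psi\|^2w_K\,dk=\|e^{sQ(f)}\psi\|^2 .
\end{equation}

\subsection{The half-form measure and the heat kernel measure}

For the rest of this Section, $t,s>0$. Define two functions on $G_\C$, both independent of the real parts of $\tau$ and $\sigma$, by
$$
\whf\circ A_{\tau,\sigma}=\pi^{-n/2}e^{-\kappa}\cJ^{-1/2},\qquad
w(g)=\int_{K_\C}w_G(gk^{-1})\,w_K(k)\,dk .
$$
By \eqref{norm}, and by the two identities \eqref{halltwo} used in succession,
\begin{equation}\label{twonorms}
\int_{G_\C}|\psi|^2\whf dg=\|[\psi\circ A_{\tau,\sigma}]\|^2,\qquad
\int_{G_\C}|\psi|^2w\,dg=\|e^{tQ(h)+sQ(f)}\psi\|^2 .
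\end{equation}
Our task is to compare $w$ with $\whf$. For $y\in\g$ and $u\in\kk$, with $Y=ty$ and $Z=sFy$, let
$$
S_y(u)=t^{-1}|Y_u|^2+|(-Z)_u|_s^2-\kappa(y),\qquad
a_y(u)=\log\frac{\eta(Y_u)\,\eta_K((-Z)_u)}{\eta(Y)\,\eta_K(Z)\,\eta_K(u)^2}.
$$

\begin{proposition}\label{ratio}
We have $S_y(u)=\langle u,B(y)u\rangle+O(|u|^3)$. The value of $w/\whf$ at $A_{\tau,\sigma}(x,y)$ is the $\Ad_K$-invariant function
\begin{equation}\label{I}
I(y)=\pi^{-m/2}\det B(y)^{1/2}\int_\kk e^{-S_y(u)-a_y(u)}\,du .
\end{equation}
Moreover, $|\log I(y)|\le C\epsilon$ for all $y$, where $C$ depends only on $\g$ and its inner product.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{hessian}. For the second, take $g=xe^{iY}e^{iZ}$ and substitute $k=k_0e^{-iu}e^{iZ}$, $k_0\in K$, in the definition of $w$. Then $dk=\eta_K(u)^2dk_0\,du$ and the exponent is minus \eqref{energy}, so
$$
w(g)=\frac{(\pi t)^{-n/2}\,\pi^{-m/2}\,e^{-\kappa(y)}}{\det(sF)^{1/2}\,\eta(Y)\,\eta_K(Z)}\int_\kk e^{-S_y-a_y}\,du .
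$$
Dividing by $\whf(g)$ and using \eqref{jac} gives \eqref{I}.

For a unit vector $u$, Lemma \ref{hessian} and $\|F\|\le1$ give $\partial_r^2S_y(ru)\ge2/t+2/s\ge2/\epsilon$. Lemma \ref{key} of the Appendix applies to each of the two non-constant terms of $S_y$ and, since $u=0_u$, to each of the three non-constant terms of $a_y$. So the hypotheses of Lemma \ref{laplace} hold with a constant independent of $y,t,s,K$ and $F$, and part (ii) of that Lemma gives the bound.
\end{proof}

Let $\ii$ be the largest ideal of $\g$ contained in $\kk$. Put $\g'=\ii^\perp$ and $\kk'=\kk\cap\g'$. These are the Lie algebras of the quotients $G'$ and $K'$ of $G$ and $K$ by the kernel of the action of $G$ on $G/K$.

\begin{lemma}\label{split}
If $K$ is normal, then $I=1$. Otherwise $I(y)=I'(y')$, where $y'$ is the $\g'$-component of $y$ and $I'$ is the function \eqref{I} for $(G',K',F',t,s)$. The operator $F'$ may depend on $s/t$, but its eigenvalues on $\kk'$ lie between the extreme eigenvalues of $F|_\kk$.
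\end{lemma}

\begin{proof}
Each simple ideal in $\ii$ splits off a factor of \eqref{I}. This factor is the function $I$ for a pair with $K=G$ and $F=b\cdot\id$, $b>0$. For such a pair $A_{it,is}=A_{i(t+bs),0}$, so $\whf=w_{G,t+bs}$, while $w=w_{G,t}*w_{G,bs}$. By \eqref{semigroup} the factor is $1$.

Let $u_0$ and $u_1$ be the components of $u$ in the centres of $\ii$ and of $\kk'$. Subtract from the two non-constant terms of $S_y$ their linear parts, which cancel each other. Then $u_0$, and the restriction of $F$ to the centre of $\kk$, enter $S_y+a_y$ only through the quadratic form $t^{-1}|u_0|^2+|u_0+u_1|_s^2$. Complete the square in $u_0$. The Gaussian integral over $u_0$ cancels the corresponding factor of $\pi^{-m/2}\det B^{1/2}$. The form is replaced by its minimum over $u_0$, which we write as $\langle u_1,(sF')^{-1}u_1\rangle$. This minimum lies between $|u_1|^2/(s\|F\|)$ and $|u_1|_s^2$. Taking $F'=F$ on $[\kk',\kk']$, we are left with $I'(y')$. If $K$ is normal, then $\kk'=0$ and we are left with $1$.
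\end{proof}

\subsection{The two measures at large momentum}

Let $\Phi$ be a smooth function on an $m$-manifold with a nondegenerate local minimum, of value $0$, at a given point, and let $\varpi$ be a smooth positive density. By Laplace's method, the integral over a small neighbourhood of the point satisfies
$$
\int e^{-L\Phi}\varpi=\mathrm{const}\cdot L^{-m/2}\bigl(1+L^{-1}\cE(\Phi,\varpi)+O(L^{-2})\bigr),\qquad L\to\infty .
$$
The number $\cE(\Phi,\varpi)$ so defined does not depend on coordinates or on constant factors in $\varpi$, and $\cE(L\Phi,\varpi)=L^{-1}\cE(\Phi,\varpi)$. Take coordinates $u$ centred at the point, write $\varpi=e^{-a}du$, and denote homogeneous Taylor terms by $\Phi_j$ and $a_j$. Then
\begin{equation}\label{E}
\cE(\Phi,\varpi)=\int\Bigl(\tfrac12(\Phi_3+a_1)^2-\Phi_4-a_2\Bigr)e^{-\Phi_2}du\Big/\int e^{-\Phi_2}du .
\end{equation}
In particular $\cE$ is continuous in the $4$-jet of $\Phi$ and the $2$-jet of $a$.

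Let $\nn$ and $\nn^-$ be the sums of the positive and of the negative root spaces. Define the Iwasawa projection $H\colon G_\C\to\ttt$ by $g\in Ge^{iH(g)}\exp\nn$, so that $|\pi_\lambda(g)v_\lambda|=e^{\langle\lambda,H(g)\rangle}$. For regular $y=\Ad_xy^+$ put
$$
b_y(g)=2\langle y^+,H(gx)\rangle,\qquad r_y(g)=2\langle\rho,H(gx)\rangle .
$$
These functions on $G\backslash G_\C$ do not depend on the choices of $x$, $T$ and $\Delta^+$. If, in addition, $Py$ is regular in $\kk$, define on $K\backslash K_\C$
$$
\Phi_y=b_y+b^K_{-Py},\qquad\varpi_y=\exp\bigl(-r_y-r^K_{-Py}\bigr)\,dk ,
$$
where $dk$ is the invariant measure. We will see that these are the limits at large momentum of the phase and the density in \eqref{I}. We call the coset $K$ the origin.

\begin{lemma}\label{nonzero}
Suppose that $\ii=0$. Then there is $y_0\in\Ad_G(2\rho)$, with $Py_0$ regular in $\kk$, such that $\Phi_{y_0}$ has a nondegenerate local minimum at the origin and $\cE(\Phi_{y_0},\varpi_{y_0})\ne0$.
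\end{lemma}

\begin{proof}
Take $T$ to contain a maximal torus $T_K$ of $K$. Choose $\Delta^+$ so that the closed positive chamber contains a strictly dominant element for $K$. Then $\nn_K\subset\nn$ and $\nn_K^-\subset\nn^-$. Let $p=2\rho$. Since $p$ is regular, $\|W\|=|d\pi_p(W)v_p|$ is a $T$-invariant Hermitian norm on $\nn^-$. In particular $v_p$ is a highest weight vector for $K$ which is not annihilated by any non-zero element of $\nn_K^-$. Its weight $Pp\in\ttt_K$ is therefore strictly dominant.

Let $\mm$ be the orthogonal complement of $\nn_K^-$ in $\nn^-$ for this norm. The weights of $T_K$ on $\mm$ span $\ttt_K$. Indeed, the non-zero weights on $\kk^\perp\otimes\C$ are, up to sign, those on $\mm$. An element of $\ttt_K$ orthogonal to them thus lies in the kernel of the action of $\kk$ on $\kk^\perp$. This kernel is an ideal of $\g$, hence zero. Choose unit weight vectors $W_j\in\mm$ whose weights $\beta_j$ form a basis of $\ttt_K$. Put $W_0=\sum_j\sqrt{\gamma_j}\,W_j$, with numbers $\gamma_j>0$ to be fixed later.

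For $W\in\nn_K^-$, $\xi\in\ttt_K$, $W'\in W_0+\nn_K^-$ and real $\delta\ne0$, let
$$
\cG_{\delta,W'}(W,\xi)=\delta^{-2}\log\bigl|\pi_p\bigl(\exp(\delta W)\exp(\delta\,\Ad_{e^{i\xi}}W')\bigr)v_p\bigr|^2 .
$$
The vector in this formula is $v_p$ plus a vector orthogonal to $v_p$, equal to $\delta\,d\pi_p(W+\Ad_{e^{i\xi}}W')v_p+O(\delta^2)$. So $\cG$ extends smoothly to $\delta=0$, with value $\|W+\Ad_{e^{i\xi}}W'\|^2$. By the implicit function theorem there is a smooth curve $W'(\delta)$, with $W'(0)=W_0$, such that $\cG_\delta=\cG_{\delta,W'(\delta)}$ has vanishing $W$-derivative at $(0,0)$. With $\zeta_j=2\langle\beta_j,\xi\rangle$,
$$
\cG_0(W,\xi)=\|W\|^2+\sum_j\gamma_je^{\zeta_j}.
$$

Let $x_\delta\in G$ be the compact Iwasawa factor of $\exp(\delta W'(\delta))$, and let $y=\Ad_{x_\delta}p$. For $\delta>0$, use the Iwasawa coordinates $(W,\xi)\mapsto K\exp(\delta W)e^{i\xi}$ on $K\backslash K_\C$. In them $dk$ is a constant multiple of $dW\,d\xi$. Since $b_y(k)=\log|\pi_p(kx_\delta)v_p|^2$, we have
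$$
b_y=2r_y=2\langle p,\xi\rangle+\delta^2\bigl(\cG_\delta(W,\xi)-\cG_\delta(0,0)\bigr).
$$
The differential of $u\mapsto b_y(e^{iu})$ at $0$ is $2\langle y,\cdot\rangle$, and the $W$-directions at the origin correspond to $u\in\kk\cap\ttt_K^\perp$. Our choice of $W'(\delta)$ thus gives $Py\in\ttt_K$. As $\delta\to0$ we have $Py\to Pp$, so $Py$ is strictly dominant for small $\delta$. Using the opposite chamber of $K$, which contains $-Py$, we find
$$
b^K_{-Py}=-2\langle Py,\xi\rangle,\qquad r^K_{-Py}=-2\langle\rho_K,\xi\rangle .
$$
Hence $\Phi_y$ and its differential vanish at the origin, and $\delta^{-2}\Phi_y$ differs from $\cG_\delta$ by an affine function of $\xi$. It follows that, as $\delta\to0$,
$$
\delta^{-2}\Phi_y\to\|W\|^2+\sum_j\gamma_j(e^{\zeta_j}-1-\zeta_j),\qquad
\varpi_y\to e^{\sum_jc_j\zeta_j}\,dW\,d\zeta ,
$$
locally with all derivatives, after normalizing $\varpi_y$ by a constant. Here $\rho_K-P\rho=\sum_jc_j\beta_j$. The $c_j$ are rational, because $2\rho_K-2P\rho$ and the $\beta_j$ lie in the weight lattice of $T_K$.

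The Laplace integral of the limit is a Gaussian integral times a product of factors
$$
\int_\R e^{-z(e^\zeta-1-\zeta)+c\zeta}\,d\zeta=e^zz^{-z-c}\,\Gamma(z+c)
=\sqrt{\frac{2\pi}z}\Bigl(1+\frac{c^2-c+\frac16}{2z}+O(z^{-2})\Bigr),
$$
with $z=L\gamma_j$ and $c=c_j$. By the continuity and homogeneity of $\cE$,
$$
\lim_{\delta\to0}\delta^2\,\cE(\Phi_y,\varpi_y)=\sum_j\frac{c_j^2-c_j+\frac16}{2\gamma_j}.
$$
The roots $\frac12\pm\frac1{2\sqrt3}$ of $c^2-c+\frac16$ are irrational, so no numerator vanishes. We may therefore choose the $\gamma_j$ so that the sum is not zero, and take $y_0=y$ for a small $\delta>0$.
\end{proof}

\begin{proposition}\label{infinity}
Suppose that $K$ is not normal. There are $y_0\in\Ad_G(2\rho)$ and $\cE_0\ne0$ such that, for every $M>0$,
$$
L\bigl(I(Ly)-1\bigr)\to\cE_0
$$
whenever $y,L,t,s$ vary so that $y\to y_0$, $L\epsilon\to\infty$ and $\epsilon\le M$.
\end{proposition}

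\begin{proof}
The vector $2\rho$ is the sum of the corresponding vectors for $\g'$ and $\ii$. By Lemma \ref{split} we may therefore assume that $\ii=0$, provided that we let $F$ vary in a compact set of admissible operators. Take $y_0$ from Lemma \ref{nonzero} and put $\cE_0=\cE(\Phi_{y_0},\varpi_{y_0})$. Neither depends on $F$. Note that $L$, $Lt$ and $Ls$ all tend to infinity.

Let $y=\Ad_xy^+$ be regular. As $L'\to\infty$, the operator $e^{-L'\langle\lambda,y^+\rangle}\pi_\lambda(e^{iL'y})$ converges to the orthogonal projection onto $\pi_\lambda(x)v_\lambda$. Also $\|\pi_\lambda(e^{iu}e^{iY})\|=e^{\langle\lambda,(Y_u)^+\rangle}$. Since the dominant weights span $\ttt$, we conclude that
$$
\bigl((L'y)_u\bigr)^+-L'y^+\to H(e^{iu}x),
$$
locally uniformly in $u$ and in regular $y$. Consequently
$$
\frac{|(L'y)_u|^2-|L'y|^2}{L'}\to b_y(e^{iu}),\qquad
\log\frac{\eta((L'y)_u)}{\eta(L'y)}\to r_y(e^{iu}).
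$$
Use this with $L'=Lt$. Use it also for $K$, with $L'=Ls$, the element $-Fy$ and the inner product $\langle\cdot,F^{-1}\cdot\rangle$. As $F$ commutes with $\Ad_K$ and preserves the chambers of $K$, the limits in that case are $b^K_{-Py}$ and $r^K_{-Py}$. In the chart $u\mapsto Ke^{iu}$, where $dk=\eta_K(u)^2du$, we obtain
$$
L^{-1}S_{Ly}\to\Phi_{y_0},\qquad e^{-a_{Ly}}du\to\varpi_{y_0}.
$$

The bound on $\Lambda$ gives
\begin{equation}\label{Bbound}
\|B(y)\|\le C(\epsilon^{-1}+|y|),
\end{equation}
so $L^{-1}B(Ly)$ stays bounded. The estimates \eqref{hyp}, verified in Proposition \ref{ratio}, then show that on each line through $0$ the derivatives of $L^{-1}S_{Ly}$ up to order $5$, and those of $a_{Ly}$ up to order $3$, are locally bounded. By the Arzel\`a--Ascoli theorem, their Taylor polynomials at $0$ of orders $4$ and $2$ converge on each line, hence coefficientwise. In particular $\|B(Ly)^{-1}\|=O(L^{-1})$. Lemma \ref{laplace}(i) now gives
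$$
L\bigl(I(Ly)-1\bigr)=\cE\bigl(L^{-1}S_{Ly},e^{-a_{Ly}}du\bigr)+O(L^{-1/2}),
$$
and the right side tends to $\cE_0$.
\end{proof}

\section{Coherent state transforms and unitarity}

\subsection{The transforms $U_{\tau,\sigma}$ and their norms}

At real times, the Kostant--Souriau evolution $e^{-i\tau h_{pq}}e^{-i\sigma f_{pq}}$ sends $\psi\otimes\sqrt{dx}$ to $[\psi\circ A_{\tau,\sigma}]$. For $\psi\in\cA$ this expression is entire in the times. Following \cite{KMN2,MNP}, we compose it with the backward quantum evolution and define
$$
U_{\tau,\sigma}\psi=\bigl[\bigl(e^{i\tau Q(h)+i\sigma Q(f)}\psi\bigr)\circ A_{\tau,\sigma}\bigr],\qquad\psi\in\cA .
$$

\begin{theorem}\label{main1}
Let $K\subset G$ be a closed connected subgroup, and let $(\tau,\sigma)$ be in the K\"ahler or the mixed range. Then $U_{\tau,\sigma}$ extends to a bounded, invertible, $G\times K$-equivariant operator $L^2(G)\to\cH_{\tau,\sigma}$, and
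\begin{equation}\label{mainbound}
e^{-C\epsilon}\le U_{\tau,\sigma}^*U_{\tau,\sigma}\le e^{C\epsilon},\qquad\epsilon=\min(\im\tau,\im\sigma),
\end{equation}
where $C$ depends only on $\g$ and its inner product. In particular, the partial CST $U_{0,\sigma}$ is unitary. For $\epsilon>0$, $U_{\tau,\sigma}$ becomes unitary when the weight $I(y)$ is inserted in \eqref{norm}.
\end{theorem}

\begin{proof}
Let $\psi\in\cA$ and $\Psi=e^{i\tau Q(h)+i\sigma Q(f)}\psi$, so that $\|e^{tQ(h)+sQ(f)}\Psi\|=\|\psi\|$. If $\epsilon>0$, then \eqref{twonorms} gives
$$
\|U_{\tau,\sigma}\psi\|^2=\int_{G_\C}|\Psi|^2\whf dg,\qquad\|\psi\|^2=\int_{G_\C}|\Psi|^2w\,dg .
$$
Proposition \ref{ratio} then gives \eqref{mainbound} on $\cA$, and shows that $U_{\tau,\sigma}$ is isometric for the weighted norm.

If $\tau=0$, integrate over $G$ in \eqref{mixedmeasure} and substitute $Z=sFy$. This gives $\|U_{0,\sigma}\psi\|^2=\int_{K_\C}\|R_k\Psi\|^2w_K\,dk$, which is $\|\psi\|^2$ by \eqref{halltwo}. If $s=0$, the first identity in \eqref{halltwo} applies in the same way.

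In all cases $U_{\tau,\sigma}$ extends to an operator which is bounded above and below. Its range is dense by Lemma \ref{dense}, so it is onto. Equivariance follows from that of $A_{\tau,\sigma}$, $Q(h)$ and $Q(f)$.
\end{proof}

\subsection{Exact order of the unitarity defect}

The inequality $w\ne\whf$ does not by itself rule out unitarity, since different weights can give the same norm to all holomorphic functions. We therefore construct states which concentrate in the region described by Proposition \ref{infinity}.

\begin{proposition}\label{peak}
Suppose that $K$ is not normal. There are unit vectors $\psi_L\in\cA$, $L=1,2,\dots$, such that, for every $M>0$,
$$
L\bigl(1-\|U_{\tau,\sigma}\psi_L\|^2\bigr)\to\cE_0
$$
whenever $L,\tau,\sigma$ vary so that $L\epsilon\to\infty$ and $\epsilon\le M$.
\end{proposition}

\begin{proof}
Write $y_0=\Ad_{x_0}p$ with $p=2\rho$, and let $\lambda=Lp$. The representation $\pi_\lambda$ has at most $d_\lambda$ isotypic components under $K$. So one of the isotypic projections, $\Pi_\nu$, satisfies $|\Pi_\nu\pi_\lambda(x_0)v_\lambda|^2\ge1/d_\lambda$. Let $v$ be the normalization of this vector and put $\psi_L(x)=\sqrt{d_\lambda}\,v^*\pi_\lambda(x)v$. Note that $d_\nu\le d_\lambda$, that $d_\lambda$ is polynomial in $L$, and that $|\nu|\le|\lambda|$.

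As $\psi_L$ is an eigenvector of $Q(h)$ and $Q(f)$, we may take $\tau=it$ and $\sigma=is$. Integration over $G$ and the last statement of Theorem \ref{main1} give $\|U_{\tau,\sigma}\psi_L\|^2=\int_\g\mu\,dy$ and $\int_\g I\mu\,dy=1$, where
$$
\mu(y)=\pi^{-n/2}e^{-2th(\lambda+\rho)-2sf(\nu+\rho_K)}\,\bigl|\pi_\lambda(e^{ity}e^{isFy})v\bigr|^2e^{-\kappa(y)}\cJ(y)^{1/2}.
$$
Fix $\delta>0$ so small that the closed ball of radius $2\delta$ about $p$ in $\ttt$ lies in the open chamber. Let $V$ be the $3\delta$-neighbourhood of $\Ad_Ky_0$ in $\g$. We claim that
\begin{equation}\label{tail}
\int_{\g\setminus LV}\mu\,dy\le Ce^{-cL}\qquad\text{if }\ L^{-1}\le\epsilon\le M\ \text{ and }\ L\ge|\rho|/\delta .
\end{equation}
In this proof, $C,c>0$ may depend on $\delta$, $M$ and the fixed data, but not on $L,t,s$.

Let $q$ be the $K$-dominant conjugate of $Py$. By analytic continuation from $K$,
$$
\pi_\lambda(e^{isFy})\Pi_\nu=d_\nu\int_K\chi_\nu(k^{-1}e^{isFy})\,\pi_\lambda(k)\,dk ,
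$$
and $|\chi_\nu(k^{-1}e^{isFy})|\le d_\nu e^{s\langle\nu,Fq\rangle}$. Since $|\pi_\lambda(g)v_\lambda|=|\pi_p(g)v_p|^L$, it follows that
$$
\bigl|\pi_\lambda(e^{ity}e^{isFy})v\bigr|\le d_\lambda^{5/2}\,e^{t\langle\lambda,y^+\rangle+s\langle\nu,Fq\rangle}\,\vartheta(y)^L,
$$
where
$$
\vartheta(y)=e^{-t\langle p,y^+\rangle}\max_{k\in K}\bigl|\pi_p(e^{ity}kx_0)v_p\bigr|\le1 .
$$
Put $D=y^+-\lambda-\rho$. Using \eqref{jac} and \eqref{Bbound} and completing squares, we get
\begin{equation}\label{mubound}
\mu(y)\le Cd_\lambda^5\,(L+|y|)^{m/2}\,\Bigl(\vartheta(y)^{2L}e^{-t|D|^2/2}\Bigr)\,g_G(y)\,g_K(Py),
\end{equation}
with
\begin{align*}
g_G(y)&=t^{n/2}\,\eta(ty)\,e^{-2t\langle\rho,y^+\rangle}\,e^{-t|D|^2/2},\\
g_K(Py)&=s^{m/2}\,\eta_K(sFq)\,e^{-2s\langle\rho_K,Fq\rangle}\,e^{-2sf(q-\nu-\rho_K)} .
\end{align*}

For $y\notin LV$, the factor in large parentheses in \eqref{mubound} is at most $e^{-c(L+|y|)}$. Indeed, if $|D|\ge\delta L$, then $t|D|^2\ge\delta|D|\ge c(L+|y|)$, because $tL\ge1$. If $|D|<\delta L$, write $y=\Ad_xy^+$. Then $|y^+/L-p|<2\delta$, so $\Ad_xp$ is at distance at least $\delta$ from $\Ad_Ky_0$. The highest weight orbit embeds $G/T$ in the projective space of $\pi_p$. Hence the angle between the lines through $\pi_p(x)v_p$ and $\pi_p(kx_0)v_p$ is bounded below, for all $k\in K$. The positive operator $e^{-t\langle p,y^+\rangle}\pi_p(e^{ity})$ fixes $\pi_p(x)v_p$. On the orthogonal complement its norm is at most $\max_{\alpha\in\Delta^+}e^{-t\langle\alpha,y^+\rangle}\le e^{-c}$. So $\vartheta(y)$ is bounded away from $1$, while $|y|\le CL$.

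Next, for dominant $Y$,
$$
\eta(Y)e^{-2\langle\rho,Y\rangle}=\prod_{\alpha\in\Delta^+}\frac{1-e^{-2\langle\alpha,Y\rangle}}{2\langle\alpha,Y\rangle}
\le\min\Bigl(1,\prod_{\alpha\in\Delta^+}\frac1{2\langle\alpha,Y\rangle}\Bigr).
$$
Thus $g_G\le t^{n/2}$ and, by the Weyl integration formula,
$$
\int_\g g_G\,dy\le C\,t^{\frac12\dim\ttt}\int_\ttt|\xi|^{|\Delta^+|}e^{-t|\xi-\lambda-\rho|^2/2}d\xi\le CL^n .
$$
In the same way $g_K\le s^{m/2}$ and $\int_\kk g_K\le CL^n$. At least one of $t,s$ is at most $M$. We use the pointwise bound for the corresponding factor and the integral bound for the other; when $t\le M$ we integrate over $\kk^\perp$ first. In both cases
$$
\int_\g e^{-c|y|}g_G(y)\,g_K(Py)\,dy\le CL^n .
$$
Together with \eqref{mubound}, this proves \eqref{tail}.

Finally,
$$
L\bigl(1-\|U_{\tau,\sigma}\psi_L\|^2\bigr)=\int_\g L(1-I^{-1})\,I\mu\,dy,
$$
where $I\mu\,dy$ is a probability measure and $I^{\pm1}\le e^{CM}$. By \eqref{tail}, the mass of $\g\setminus LV$ and its contribution to the integral tend to zero. By Proposition \ref{infinity} and the $\Ad_K$-invariance of $I$, the function $L(1-I^{-1})$ is as close as we wish to $\cE_0$ on $LV$, once $\delta$ is small and $L\epsilon$ is large.
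\end{proof}

\begin{theorem}\label{main2}
Let $K\subset G$ be a closed connected subgroup and let $\im\tau,\im\sigma>0$.
\begin{enumerate}
\item[(i)] If $K$ is normal, then $U_{\tau,\sigma}$ is unitary.
\item[(ii)] If $K$ is not normal, then no multiple of $U_{\tau,\sigma}$ is unitary. More precisely, for each $M>0$ there is $c>0$, independent of $\tau$ and $\sigma$, such that
$$
c\,\epsilon\le\log\bigl(\|U_{\tau,\sigma}\|\,\|U_{\tau,\sigma}^{-1}\|\bigr)\le C\epsilon
\qquad\text{whenever }\ \epsilon=\min(\im\tau,\im\sigma)\le M .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma \ref{split} and the last statement of Theorem \ref{main1}. The upper bound in (ii) is \eqref{mainbound}. For the lower bound, let $N_L=\|U_{\tau,\sigma}\psi_L\|^2$. By Proposition \ref{peak} there is $L_0$ such that $|L(1-N_L)-\cE_0|\le|\cE_0|/6$ whenever $L\epsilon\ge L_0$ and $\epsilon\le M$. For $L=\lceil L_0/\epsilon\rceil$ we get
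$$
|N_L-N_{2L}|\ge\frac{|\cE_0|}{4L}\ge\frac{|\cE_0|\,\epsilon}{4(L_0+M)} .
$$
Both $N_L$ and $N_{2L}$ lie between $\|U_{\tau,\sigma}^{-1}\|^{-2}$ and $\|U_{\tau,\sigma}\|^2\le e^{CM}$. Hence
$$
2\log\bigl(\|U_{\tau,\sigma}\|\,\|U_{\tau,\sigma}^{-1}\|\bigr)\ge|\log N_L-\log N_{2L}|\ge e^{-CM}|N_L-N_{2L}| ,
$$
which gives the lower bound. The left side vanishes for multiples of unitary operators, and $M$ is arbitrary.
\end{proof}

A maximal torus is normal only if it is all of $G$. The question raised in \cite{MNP} thus has the following answer.

\begin{corollary}
Let $K=T$, let $h$ be quadratic and let $\im\tau,\im\sigma>0$. Then $U_{\tau,\sigma}$ is bounded with bounded inverse, and it is a multiple of a unitary operator if and only if $G$ is a torus.
\end{corollary}

\section{Appendix}

We prove the two estimates on which Proposition \ref{ratio} depends.

\begin{lemma}\label{key}
Let $\g$ be a compact Lie algebra with any invariant inner product. There are constants $C_j$, depending only on $j$ and $\dim\g$, such that for all $Y,u\in\g$ and $r\in\R$
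\begin{align*}
\bigl|\partial_r^j|Y_{ru}|^2\bigr|&\le C_j\|\ad_u\|^{j-2}\,\partial_r^2|Y_{ru}|^2&&(j\ge3),\\
\bigl|\partial_r^j\log\eta(Y_{ru})\bigr|&\le C_j\|\ad_u\|^j&&(j\ge1).
\end{align*}
\end{lemma}

\begin{proof}
Both functions are sums over the centre and the simple ideals. The centre contributes a convex quadratic polynomial to the first and nothing to the second. So let $\g$ be simple, of dimension $n$. On $\g\otimes\C$ the operator $X=2i\,\ad_u$ is Hermitian and traceless, and
$$
N(r)=\exp(2i\,\ad_{Y_{ru}})=e^{rX/2}N(0)e^{rX/2}
$$
is positive definite. Let $e^{l_1},\dots,e^{l_n}$ be its eigenvalues. Then $\sum l_k=0$, the function $|Y_{ru}|^2$ is a fixed positive multiple of $\sum l_k^2$, and $2\log\eta(Y_{ru})=\sum\log\frac{e^{l_k}-1}{l_k}$.

For real $l$ one has
$$
\frac{l^2}2=\int_\R\Bigl(\log\frac{1+e^{b+l}}{1+e^b}-\frac{l\,e^b}{1+e^b}\Bigr)db,\qquad
\log\frac{e^l-1}l=\int_\R\log\frac{1+e^{b+l}}{1+e^b}\,\frac{db}{\pi^2+b^2}.
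$$
The first identity is checked by differentiating twice. After one differentiation the second becomes the classical formula
$$
\int_\R\frac{db}{(1+e^{b+l})(\pi^2+b^2)}=\frac1l-\frac1{e^l-1},
$$
which follows by integrating $1/(z(1-e^{z+l}))$ around the strip $|\im z|\le\pi$. Put $k_b(r)=\log\det(1+e^bN(r))-n\log(1+e^b)$. Summing over the eigenvalues,
\begin{equation}\label{mixture}
\frac12\sum_kl_k^2=\int_\R k_b(r)\,db,\qquad2\log\eta(Y_{ru})=\int_\R k_b(r)\,\frac{db}{\pi^2+b^2}.
\end{equation}

In an orthonormal eigenbasis of $X$,
$$
\det(1+e^bN(r))=\sum_{J\subset\{1,\dots,n\}}e^{b|J|}\,N_J\,e^{rX_J},
$$
where $N_J>0$ is a principal minor of $N(0)$ and $X_J$ is the corresponding sum of eigenvalues of $X$. So $\partial_r^jk_b$ is the $j$-th cumulant of a random variable bounded in absolute value by $\varkappa=2n\|\ad_u\|$. Its central moments satisfy $m_2\le\varkappa^2$ and $|m_i|\le(2\varkappa)^{i-2}m_2$ for $i\ge2$. For $j\ge2$, the $j$-th cumulant is a universal polynomial in $m_2,\dots,m_j$, homogeneous of weight $j$. Therefore
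$$
|\partial_rk_b|\le\varkappa,\qquad0\le\partial_r^2k_b\le\varkappa^2,\qquad|\partial_r^jk_b|\le C_j\varkappa^{j-2}\,\partial_r^2k_b .
$$
For the empty and the full set $J$ we have $N_J=1$ and $X_J=0$. Hence $k_b$ and its $r$-derivatives are $O(e^{-|b|})$, locally uniformly in $r$, and we may differentiate \eqref{mixture} under the integral sign. Both measures are positive and the second has mass one, so the Lemma follows.
\end{proof}

\begin{lemma}\label{laplace}
Let $S$ and $a$ be smooth real functions on $\R^m$, with $a(0)=0$ and $S(u)=\langle u,Bu\rangle+O(|u|^3)$, $B$ symmetric. Suppose that for some $\epsilon,C_0>0$, all unit vectors $u$, all $r\in\R$ and $j=1,2,3$,
\begin{equation}\label{hyp}
\partial_r^2S(ru)\ge2/\epsilon,\qquad|\partial_r^{j+2}S(ru)|\le C_0\,\partial_r^2S(ru),\qquad|\partial_r^ja(ru)|\le C_0 .
\end{equation}
Put $\delta=\|B^{-1}\|\le\epsilon$ and $I=\pi^{-m/2}\det B^{1/2}\int e^{-S-a}du$.
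\begin{enumerate}
\item[(i)] If $\delta\le1$ and $\epsilon\le M$, then $|I-1-\cE(S,e^{-a}du)|\le C\delta^{3/2}$, with $C=C(m,C_0,M)$.
\item[(ii)] For every $\epsilon>0$, $|\log I|\le C\epsilon$, with $C=C(m,C_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=B^{1/2}u$, so that $|u|\le\sqrt\delta\,|z|$ and $I=\pi^{-m/2}\int e^{-S-a}dz$. For any $u$ and $r\ge0$, the bound on the third derivative places $\partial_r^2S(ru)$ between $2|z|^2e^{-C_0r|u|}$ and $2|z|^2e^{C_0r|u|}$. Integrate twice, and use $2(e^{-b}+b-1)/b^2\ge1/(1+b)$ for $b>0$. We get
\begin{equation}\label{Sbounds}
\frac{|z|^2}{1+C_0|u|}\le S(u)\le|z|^2e^{C_0|u|}.
\end{equation}
Also $S\ge|u|^2/\epsilon$ and $|a|\le C_0|u|$, so $\frac12S+a\ge-\frac12C_0^2\epsilon$. Hence
\begin{equation}\label{dominate}
e^{-S-a}\le e^{C_0^2\epsilon/2}\exp\Bigl(-\frac{|z|^2}{2(1+C_0\sqrt\delta\,|z|)}\Bigr).
\end{equation}

(i) By \eqref{dominate}, the region $|z|>\delta^{-1/6}$ contributes $O(\delta^{3/2})$ to $I$. On its complement $|u|\le1$, and Taylor's formula gives
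$$
S+a=|z|^2+E_1+E_2+E_3,\qquad E_1=S_3+a_1,\quad E_2=S_4+a_2 .
$$
By \eqref{hyp}, $|E_j|\le C\delta^{j/2}(|z|^j+|z|^{j+2})\le C$ there, for $j=1,2,3$. Thus
$$
e^{-S-a}=e^{-|z|^2}\Bigl(1-E_1+\tfrac12E_1^2-E_2+O\bigl(\delta^{3/2}(1+|z|)^{15}\bigr)\Bigr).
$$
The integrals of the explicit terms may be extended to $\R^m$ with an error $O(\delta^{3/2})$. The odd term $E_1$ integrates to zero, and \eqref{E} gives (i). The same bounds show that $|\cE(S,e^{-a}du)|\le C\delta$.

(ii) For $\epsilon\le1$, part (i) gives $|I-1|\le C\epsilon$. For $\epsilon\ge1$, rescaling $z$ by $\sqrt\epsilon$ in \eqref{dominate} gives $I\le C\epsilon^{m/2}e^{C_0^2\epsilon/2}$. On the ball $|z|\le\min(1,\epsilon^{-1/2})$ we have $|u|\le1$, so $S+a\le C$ there by \eqref{Sbounds}. Hence $I\ge c\min(1,\epsilon^{-m/2})$ for every $\epsilon$. These three bounds imply (ii).
\end{proof}

\end{document}
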